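\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\uH}{\underline{H}}
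\newcommand*{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Homomorphisms between Bott-Samelson bimodules]{A criterion for the existence of a homomorphism between Bott-Samelson bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Abe constructed a homomorphism between the two Bott-Samelson bimodules attached to a braid relation, assuming that certain two-colored quantum binomial coefficients vanish.
We prove that the module of all such homomorphisms of degree zero is the annihilator of these coefficients.
The base ring is any commutative ring and Demazure surjectivity is not assumed.
It follows that the vanishing is necessary and sufficient for Abe's category to categorify the Hecke algebra.
When it fails for a finite dihedral group over a field, with nonzero coroots, we show that the Grothendieck ring contains the Hecke algebra of the infinite dihedral group, and we decide when the two are equal.
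\end{abstract}
\maketitle

\section{Introduction}
A Hecke category is a monoidal category whose split Grothendieck ring is the Hecke algebra of a Coxeter system.
Soergel~\cite{Soe} built one out of bimodules over a polynomial ring, starting from a reflection faithful representation.
The representations which occur in modular representation theory are often not of this kind, and there are two constructions which allow more general ones.
One is the diagrammatic category of Elias-Williamson~\cite{EW16}.
The other is the category of Abe~\cite{Abe1}, whose objects are bimodules with a decomposition of their localization indexed by the Coxeter group.

Abe's theory needs one homomorphism for each braid relation, and its existence is \cite[Assumption~3.2]{Abe1}.
In \cite[Theorem~3.9]{Abe2} he constructed it over an integral domain, under Demazure surjectivity and the vanishing of certain two-colored quantum binomial coefficients.
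He also showed that the particular formula which he uses works in both directions only if these coefficients vanish \cite[Proposition~3.10]{Abe2}, and he suggested that the condition cannot be improved.
This leaves open whether some other homomorphism exists, and what the category is when the condition fails.

In this paper we determine all the homomorphisms in question, and we remove the hypotheses on the base ring and on Demazure surjectivity.
We deduce an exact criterion for Abe's category to be a Hecke category.
We then study the dihedral groups for which it is not.

\subsection{Soergel bimodules}
Let $(W,S)$ be a Coxeter system with $S$ finite and $\K$ a nonzero commutative ring.
In this paper a \emph{realization} is a free $\K$-module $V$ of finite rank with an action of $W$, together with $\alpha_s\in V$ and $\alpha_s^\vee\in\Hom_\K(V,\K)$ for $s\in S$, such that:
\begin{enumerate}
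\item $\langle\alpha_s^\vee,\alpha_s\rangle = 2$ and $s(\xi) = \xi - \langle\alpha_s^\vee,\xi\rangle\alpha_s$ for $\xi\in V$;
\item $\alpha_s$ is not a zero divisor in the symmetric algebra $R = S(V)$.
\end{enumerate}
The second condition is what one needs in order to localize; over a domain it says $\alpha_s\ne0$.
We grade $R$ by $\deg V = 2$, and we let $Q\supset R$ be the graded ring obtained by inverting the roots $g(\alpha_s)$ ($g\in W$, $s\in S$).

Following \cite{Abe1}, consider graded $R$-bimodules $M$, finitely generated and projective on the left, with a decomposition $Q\otimes_RM = \bigoplus_{g\in W}M_Q^g$ into $Q$-submodules such that $bf = g(f)b$ for $b\in M_Q^g$ and $f\in R$.
We call $M_Q^g$ the \emph{$g$-component}.
A morphism is a bimodule homomorphism of degree zero which preserves the components.
The tensor product is $M\otimes_RN$, with $g$-component $\bigoplus_{xy = g}M_Q^x\otimes_QN_Q^y$.
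We put $M(k)^i = M^{i+k}$, we write $\Hom^k(M,N)$ for the module of morphisms $M\to N(k)$, and $\Hom^\bullet = \bigoplus_k\Hom^k$.

For $s\in S$ we put
\[
B_s = \{(a,b)\in R\times R\mid a-b\in\alpha_sR\}(1),\qquad f(a,b)f' = (faf',fb\,s(f')).
\]
The two coordinates give the $1$-component and the $s$-component.
This description is familiar from moment graphs~\cite{Fie}.
If $\alpha_s^\vee$ is surjective, then $f\otimes f'\mapsto(ff',fs(f'))$ identifies $R\otimes_{R^s}R(1)$ with $B_s$, so we recover the objects of \cite{Abe1,Abe2}.
For a word $\uw = (s_1,\dots,s_l)$ in $S$ we put $B_\uw = B_{s_1}\otimes\cdots\otimes B_{s_l}$ and $1_\uw = (1,1)\otimes\cdots\otimes(1,1)$.
The part of $B_\uw$ of lowest degree is $\K1_\uw$.
Let $\cS$ be the category of direct summands of finite direct sums of objects $B_\uw(k)$.

Suppose that $s\ne t$ and that $st$ has finite order $m$.
Put $X = -\langle\alpha_s^\vee,\alpha_t\rangle$ and $Y = -\langle\alpha_t^\vee,\alpha_s\rangle$.
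Let $J_{s,t}\subset\K$ be the ideal generated by the two-colored quantum binomial coefficients $\qb{m}{k}_X$ and $\qb{m}{k}_Y$ for $0<k<m$ (see \ref{subsec:numbers}).
Let $\ux = (s,t,\dots)$ and $\uy = (t,s,\dots)$ be the alternating words of length $m$.
Our main theorem is the following.

\begin{thm}\label{thm:main}
For $\varphi\in\Hom^0(B_\ux,B_\uy)$ define $c(\varphi)\in\K$ by $\varphi(1_\ux) = c(\varphi)1_\uy$.
Then $\varphi\mapsto c(\varphi)$ is an isomorphism
\[
\Hom^0(B_\ux,B_\uy)\simeq\{c\in\K\mid cJ_{s,t} = 0\}.
\]
In particular, a morphism sending $1_\ux$ to $1_\uy$ exists if and only if $J_{s,t} = 0$, and it is then unique.
\end{thm}

Thus, over a domain, there is no nonzero morphism at all if $J_{s,t}\neq0$.
The following condition is \cite[Assumption~1.1]{Abe2}.

\begin{assump}\label{assump}
We have $J_{s,t} = 0$ whenever $s\ne t$ and $st$ has finite order.
\end{assump}

Let $\cH$ be the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, with standard basis $(H_g)_{g\in W}$ and $(H_s-v^{-1})(H_s+v) = 0$.
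Put $\uH_s = H_s+v$ and $\uH_\uw = \uH_{s_1}\cdots\uH_{s_l}$, and let $\varepsilon(h)$ be the coefficient of $H_1$ in $h$.
The graded rank of a free module with a homogeneous basis $(b_i)$ is $\sum_iv^{\deg b_i}$.
The split Grothendieck ring $[\cS]$ is a $\Z[v^{\pm1}]$-algebra by $v[M] = [M(-1)]$.
We write $\uw^\rev$ for the reversed word.

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item Assumption~\ref{assump} holds.
\item For every $s\ne t$ such that $st$ has finite order, some morphism $B_\ux\to B_\uy$ sends $1_\ux$ to $1_\uy$.
\item For all words $\uv,\uw$, the left $R$-module $\Hom^\bullet(B_\uv,B_\uw)$ is graded free of graded rank $\varepsilon(\uH_\uw\uH_{\uv^\rev})$.
\end{enumerate}
If $\K$ is a complete noetherian local ring, for example a field, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item There is an algebra homomorphism $\cH\to[\cS]$ with $\uH_s\mapsto[B_s]$.
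\item There is an algebra isomorphism $\cH\to[\cS]$ with $\uH_s\mapsto[B_s]$, and the indecomposable objects of $\cS$ are parametrized by $W$ up to shift.
\end{enumerate}
\end{thm}

For noetherian domains and surjective coroots, the implications from (1) to the other conditions are due to Abe \cite{Abe1,Abe2}.

\subsection{When Assumption~\ref{assump} fails}\label{subsec:fails}
Let $\K$ be a field of characteristic $p\ge0$, let $S = \{s,t\}$ with $st$ of finite order $m$, and assume $\alpha_s^\vee,\alpha_t^\vee\ne0$, which is automatic if $p\ne2$.
Put $d = 1$ if $\alpha_s,\alpha_t$ are linearly dependent.
Otherwise let $d$ be the least positive integer with $[d]_X = [d]_Y = 0$.
We will see that $d$ divides $m$.
Let $n$ be the largest divisor of $m/d$ which is prime to $p$; if $p = 0$ this means $n = m/d$.

Let $\widetilde{\cH}$ be the Hecke algebra of the infinite dihedral group $\tW$ generated by $s,t$.
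Applying Theorem~\ref{thm:criterion} to $\tW$, we get an algebra homomorphism $\iota\colon\widetilde{\cH}\to[\cS]$ with $\uH_u\mapsto[B_u]$ for $u\in S$.

\begin{thm}\label{thm:three}
Assumption~\ref{assump} holds if and only if $n = 1$. Moreover:
\begin{enumerate}
\item If $n = 1$, then $\iota$ induces an isomorphism $\cH\simeq[\cS]$.
\item If $n = 2$, then $\iota$ is injective but not surjective.
\item If $n\ge3$, then $\iota$ is an isomorphism, and the indecomposable objects of $\cS$ are parametrized by $\tW$ up to shift.
\end{enumerate}
\end{thm}

For example, take $V = \mathbb{Q}\alpha_s\oplus\mathbb{Q}\alpha_t$, $X = Y = 0$ and $m$ even.
This is a realization in the sense of \cite{Abe2}, and $n = m/2$.
For $m = 6$, Abe's category of a group of order $12$ therefore categorifies the Hecke algebra of the infinite dihedral group.

Applying Theorem~\ref{thm:three} to parabolic subgroups of rank two, we get the following.

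\begin{cor}
Let $W$ be any finite Coxeter group and $\K$ a field, and assume that the coroots are nonzero.
Then $\cS$ has finitely many indecomposable objects up to shift if and only if Assumption~\ref{assump} holds.
\end{cor}

We do not determine the whole ring $[\cS]$ when $n = 2$, nor when Assumption~\ref{assump} fails in rank greater than two.

\subsection{Diagrammatic category}
Hazi~\cite{Haz1} proved that Assumption~\ref{assump} is equivalent to the existence and rotatability of the Jones-Wenzl projectors which appear in the diagrammatic presentation.
It is therefore the condition for that presentation to make sense; see also \cite[Section~5]{EW23}, and \cite{Nec,San} for the relation in type $H_3$.
More recently, Hazi~\cite{Haz2} removed Demazure surjectivity from the diagrammatic theory over a domain by adding one relation.
Abe's category, in contrast, is defined whether or not these projectors exist, and it may have morphisms which are not given by diagrams.
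Theorems~\ref{thm:main} and~\ref{thm:three} control such morphisms.
Our proofs do not use the diagrammatic category.

\subsection{Localized calculus}
We regard $B_\uw$ as a module of functions on subexpressions and compare it with functions on $W$, on which the operators $\Delta_u$ of Kostant-Kumar~\cite{KK} act.
In rank two these operators are iterates of one difference operator $D$, which we study in Section~\ref{sec:D}.
In Section~\ref{sec:hom} we show that any morphism $B_\ux\to B_\uy$ forces a braid relation between $\Delta_s$ and $\Delta_t$, and we prove Theorem~\ref{thm:main}.
The formula for the morphism is the one found by Elias-Williamson~\cite{EW23} and used in \cite{Abe2}.
Section~\ref{sec:cat} proves Theorem~\ref{thm:criterion} by adapting Libedinsky's light leaves~\cite{Lib} and the triangularity arguments of \cite{EW16,Abe1}.
Section~\ref{sec:fail} proves Theorem~\ref{thm:three}.

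\section{A difference operator in rank two}\label{sec:D}
In this section $S = \{s,t\}$, the order $m$ of $st$ is finite, and $J = J_{s,t}$.
The group $\tW$ acts on $V$ through $W$.

\subsection{Two-colored quantum numbers and roots}\label{subsec:numbers}
For indeterminates $X,Y$, the two-colored quantum numbers~\cite{Eli} are defined by $[0]_X = [0]_Y = 0$, $[1]_X = [1]_Y = 1$ and
\[
[k+1]_X = X[k]_Y-[k-1]_X,\qquad[k+1]_Y = Y[k]_X-[k-1]_Y.
\]
For $Z\in\{X,Y\}$ put $[k]_Z! = [1]_Z\cdots[k]_Z$ and $\qb{k+l}{k}_Z = [k+l]_Z!/([k]_Z![l]_Z!)$.
By \cite[Lemmas~2.2 and~2.6]{Abe2}, these quotients lie in $\Z[X,Y]$, we have $[k]_X = [k]_Y$ for odd $k$, and $[k]_X/X = [k]_Y/Y$ for even $k$.
Counting even factors, we get
\begin{equation}\label{eq:color}
\qb{k+l}{k}_X = \qb{k+l}{k}_Y\quad\text{unless $k$ and $l$ are both odd.}
\end{equation}
We use the same symbols for the specializations in $\K$.
An integer subscript $i$ stands for $X$ if $i$ is even and for $Y$ if $i$ is odd.

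Put $u_i = s$ for even $i$ and $u_i = t$ for odd $i$.
Enumerate $\tW = \{g_j\mid j\in\Z\}$ by $g_0 = 1$ and $g_j = g_{j-1}u_j$.
Then $\ell(g_j) = |j|$ and $g_{j+2} = tsg_j$.
The images of $g_j$ and $g_{j'}$ in $W$ agree if and only if $j\equiv j'\pmod{2m}$.
Put
\[
\beta_i = g_{i-1}(\alpha_{u_i}) = -g_i(\alpha_{u_i}).
\]
Then $\beta_{i+2} = ts(\beta_i)$, so $\beta_{i+2m} = \beta_i$.
Applying $g_{i-1}$ to $u_i(\alpha_{u_{i+1}}) = \alpha_{u_{i+1}}+[2]_i\alpha_{u_i}$ gives
\begin{equation}\label{eq:rec}
\beta_{i-1}+\beta_{i+1} = [2]_i\beta_i.
\end{equation}

\begin{lem}\label{lem:roots}
Let $i\in\Z$ and $k,l\ge1$.
\begin{enumerate}
\item $\beta_{i+k} = [k]_{i+1}\beta_{i+1}-[k-1]_i\beta_i$.
\item $[k]_X[k]_Y = 1+[k-1]_i[k+1]_{i+1}$.
\item $\qb{k+l-1}{k}_{i+1}\beta_{i+k}+\qb{k+l-1}{k-1}_{i+1}\beta_{i-l} = \qb{k+l}{k}_i\beta_i$.
\end{enumerate}
\end{lem}
\begin{proof}
We only use \eqref{eq:rec}.
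So we may assume that $X,Y$ are indeterminates and that $\beta_0,\beta_1$ is a basis of a free $\Z[X,Y]$-module.
Part (1) follows by induction on $k$.
Let $\omega$ be the alternating form with $\omega(\beta_0,\beta_1) = 1$.
By \eqref{eq:rec} we have $\omega(\beta_i,\beta_{i+1}) = 1$ for all $i$, and then $\omega(\beta_i,\beta_{i+k}) = [k]_{i+1}$ by (1).
Expanding $\omega(\beta_{i+k},\beta_{i+k+1}) = 1$ by (1) gives (2).

In a free module of rank two we have $\omega(a,b)c+\omega(b,c)a = \omega(a,c)b$.
Since $[l]_{i-l+1} = [l]_{i+1}$, this gives
\[
[l]_{i+1}\beta_{i+k}+[k]_{i+1}\beta_{i-l} = [k+l]_{i-l+1}\beta_i.
\]
Multiply by $[k+l-1]_{i+1}!/([k]_{i+1}![l]_{i+1}!)$.
The left side becomes that of (3).
If $k,l$ are both odd, the coefficient on the right is $[k+l]_i\qb{k+l-1}{k}_{i+1}/[l]_{i+1}$.
Its last two factors do not depend on the color, so it equals $\qb{k+l}{k}_i$.
Otherwise $[k+l]_{i-l+1} = [k+l]_{i+1}$, and the coefficient is $\qb{k+l}{k}_{i+1} = \qb{k+l}{k}_i$ by \eqref{eq:color}.
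\end{proof}

\subsection{A formula}
Let $F(W)$ be the $Q$-module of functions $W\to Q$, and let $\delta_g$ be the characteristic function of $g$.
For $u\in S$ put
\[
(\Delta_ua)(g) = \frac{a(g)-a(gu)}{g(\alpha_u)},
\]
and put $\Delta_\uw = \Delta_{s_1}\cdots\Delta_{s_l}$ for $\uw = (s_1,\dots,s_l)$.
The image of $\Delta_u$ consists of the right $u$-invariant functions, and $\Delta_u^2 = 0$.
So $\Delta_\uw = 0$ unless $\uw$ is alternating.
The operators $\Delta_u$ commute with the action $(g\cdot a)(x) = g(a(g^{-1}x))$.
Hence a $\K$-linear combination $\Delta$ of the $\Delta_\uw$ is zero as soon as $(\Delta a)(1) = 0$ for all $a$.
The same definitions apply to $\tW$, and we regard $F(W)$ as a submodule of $F(\tW)$.

For $f\colon\Z\to Q$ and $u\in S$, define $f^u\in F(\tW)$ by $f^u(g_{i-1}) = f^u(g_i) = f(i)$ for all $i$ with $u_i = u$.
Put
\[
(Df)(i) = \frac{f(i-1)-f(i+1)}{\beta_i}.
\]
Directly from the definitions,
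\begin{equation}\label{eq:DeltaD}
\begin{aligned}
\Delta_ua &= f^u,\quad\text{where } f(i) = (a(g_{i-1})-a(g_i))/\beta_i,\\
\Delta_{u'}f^u &= (Df)^{u'}\quad\text{if } u'\ne u.
\end{aligned}
\end{equation}
We call $f$ \emph{periodic} if $f(i+2m) = f(i)$ for all $i$.
The right $u$-invariant elements of $F(W)$ are the $f^u$ with $f$ periodic.

The next formula is a form of \cite[Theorem~2.11]{Abe2}, with a shorter proof.
It is a two-colored analogue of Cooper's formula~\cite{Coo} for the powers of the Askey-Wilson operator.

\begin{prop}\label{prop:formula}
For $N\ge0$ we have
\[
(D^Nf)(i) = \sum_{\substack{k,l\ge0\\k+l = N}}(-1)^k\qb{N}{k}_i\frac{\beta_{i+k-l}\,f(i+k-l)}{\beta_{i-l}\beta_{i-l+1}\cdots\beta_{i+k}}.
\]
\end{prop}
\begin{proof}
The case $N = 0$ is clear.
Assume the formula for $N$, and let $k+l = N+1$.
The coefficient of $(-1)^k\beta_{i+k-l}f(i+k-l)$ in $(D^{N+1}f)(i)$ is
\[
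\frac{1}{\beta_i}\left(\frac{\qb{N}{k}_{i+1}}{\beta_{i-l}\cdots\beta_{i+k-1}}+\frac{\qb{N}{k-1}_{i+1}}{\beta_{i-l+1}\cdots\beta_{i+k}}\right),
\]
where the first term is absent if $l = 0$ and the second if $k = 0$.
In those two cases this is the required coefficient.
In the others, apply Lemma~\ref{lem:roots}~(3).
\end{proof}

\begin{cor}\label{cor:vanish}
For $c\in\K$ the following are equivalent.
\begin{enumerate}
\item $cJ = 0$.
\item $cD^mf = 0$ for every periodic $f$.
\item $c\Delta_\uw = 0$ on $F(W)$ for both alternating words $\uw$ of length $m+1$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:DeltaD}, (2) and (3) are equivalent.
Take $N = m$ in Proposition~\ref{prop:formula}.
The arguments $i+k-l$ are distinct modulo $2m$, except for the two extreme ones $i\pm m$.
Applying (2) to characteristic functions of residue classes therefore gives (1).
Conversely, (1) implies that only the extreme terms contribute to $cD^mf$.
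For periodic $f$ we get $c(D^mf)(i) = cf(i+m)(D^m1)(i)$, which is zero since $D1 = 0$.
\end{proof}

\begin{lem}\label{lem:integral}
Assume $cJ = 0$, and let $\pi$ be a product of $m$ consecutive $\beta_i$.
For $\delta_1\in F(W)$ and any word $\uw$, the function $c\pi\Delta_\uw\delta_1$ takes values in $R$.
\end{lem}
\begin{proof}
Since $c[m]_X = c[m]_Y = 0$, Lemma~\ref{lem:roots}~(1) and (2) give
\[
c\beta_{i+m} = -c[m-1]_i\beta_i,\qquad c\beta_i = -c[m-1]_{i+1}\beta_{i+m}.
\]
Hence $c\pi\in\K\beta_{i+1}\cdots\beta_{i+m}$ for every $i$.
By Corollary~\ref{cor:vanish} we may assume that $\uw$ is alternating of length $l$ with $1\le l\le m$.
We have $\Delta_u\delta_1 = f^u$ with $\beta_if(i)\in\{0,\pm1\}$.
By \eqref{eq:DeltaD} and Proposition~\ref{prop:formula}, each value of $\Delta_\uw\delta_1$ is a $\K$-linear combination of inverses of products of $l$ consecutive $\beta_i$.
Each of these products divides $c\pi$.
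\end{proof}

\section{Homomorphisms between Bott-Samelson bimodules}\label{sec:hom}
Until \ref{subsec:proof}, the Coxeter system is arbitrary unless otherwise stated.
We define $F(W)$ and $\Delta_\uw$ as above.

\subsection{Bott-Samelson bimodules as functions}
Let $\uw = (s_1,\dots,s_l)$.
We call $e\in\{0,1\}^l$ a \emph{subexpression} of $\uw$ with \emph{product} $\uw^e = s_1^{e_1}\cdots s_l^{e_l}$.
We view elements of $B_\uw$ as $R$-valued functions of $e$, by means of the rule
\[
(b\otimes b')(e,e') = b(e)\,\uv^e(b'(e'))\qquad(b\in B_\uv,\ b'\in B_{\uv'}).
\]
The left $R$-module $B_u$ has the basis $1_u = (1,1)$, $c_u = (\alpha_u,0)$.
For a $Q$-valued function $b$ on the subexpressions of $(\uw,u)$, put
\[
b_0(e) = b(e,0),\qquad b_1(e) = b(e,1),\qquad(\partial b)(e) = \frac{b_0(e)-b_1(e)}{\uw^e(\alpha_u)}.
\]
Then $b = b_1\otimes1_u+\partial b\otimes c_u$, and this expression is unique.
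By induction, $Q\otimes_RB_\uw$ is the module of all $Q$-valued functions on $\{0,1\}^l$.
Since $b_0-b_1 = (\partial b)\alpha_u$, we also get the criterion of \cite[Lemma~3.8]{Abe2}:
\begin{equation}\label{eq:crit}
b\in B_{(\uw,u)}\iff b_1,\partial b\in B_\uw\iff b_0,\partial b\in B_\uw.
\end{equation}

The tensor products of the elements $1_u,c_u$ form a left basis of $B_\uw$.
The module $B_\uw$ is closed under pointwise multiplication, $1_\uw$ is the constant function $1$, and a function with values of degree $k$ has degree $k-l$.
The $g$-component consists of the functions which vanish unless $\uw^e = g$; we say that they are \emph{supported over} $g$.
A left $R$-linear map which preserves components is automatically right $R$-linear.

Let $\uz,\uz'$ be reduced words for the same element.
The only subexpression of either word with this product is $\mathbf{1} = (1,\dots,1)$.
So for $\varphi\in\Hom^\bullet(B_\uz,B_{\uz'})$ we have
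\begin{equation}\label{eq:top}
\varphi(b)(\mathbf{1}) = \tau(\varphi)\,b(\mathbf{1}),\qquad\text{where }\tau(\varphi) = \varphi(1_\uz)(\mathbf{1})\in R.
\end{equation}
In particular $\tau$ is multiplicative.

Put $\zeta_\uw(e) = \prod_{i = 1}^ls_1^{e_1}\cdots s_{i-1}^{e_{i-1}}(\alpha_{s_i})$.
For $a\in F(W)$ and $b\in Q\otimes_RB_\uw$ define
\[
(P_\uw a)(e) = a(\uw^e),\qquad(\Sigma_\uw b)(g) = \sum_{\uw^e = g}\frac{b(e)}{\zeta_\uw(e)}.
\]
A \emph{subword} of $\uw$ is a word obtained by deleting some letters, possibly none or all.

\begin{lem}\label{lem:pushpull}
\begin{enumerate}
\item $P_\uw a\in B_\uw$ if and only if $(\Delta_\uv a)(1)\in R$ for all subwords $\uv$ of $\uw$.
\item $\Sigma_\uw1_\uw = \Delta_{\uw^\rev}\delta_1$, and $\Sigma_\uw(B_\uw)$ is contained in the $R$-span of the functions $\Delta_\uv\delta_1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $b = P_{(\uw,u)}a$ we have $b_0 = P_\uw a$ and $\partial b = P_\uw\Delta_ua$.
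So (1) follows from \eqref{eq:crit} by induction.
Part (2) follows from $\Sigma_{(\uw,u)}(b\otimes1_u) = \Delta_u\Sigma_\uw b$ and $\Sigma_{(\uw,u)}(b\otimes c_u) = \Sigma_\uw b$.
\end{proof}

Let $\Gamma(B_\uw)$ be the module of elements of $B_\uw$ supported over $1$.
It is identified with $\Hom^\bullet(R,B_\uw)$.

\begin{lem}\label{lem:adj}
The object $B_u$ is self-dual, and hence $\Hom^\bullet(B_\uv,B_\uw)\simeq\Gamma(B_\uw\otimes B_{\uv^\rev})$.
\end{lem}
\begin{proof}
Let $\mathrm{cup}\colon R\to B_u\otimes B_u$ send $1$ to the function with value $\alpha_u$ at $(0,0),(1,1)$ and value $0$ elsewhere.
Let $\mathrm{cap}\colon B_u\otimes B_u\to R$ send $b$ to $(b(0,0)-b(1,1))/\alpha_u$.
Both are well defined by \eqref{eq:crit}, and they are morphisms.
We have $(\mathrm{cup}\otimes\id)(b)(e_1,e_2,e_3) = \alpha_ub(e_3)$ if $e_1 = e_2$ and $0$ otherwise, while
\[
(\id\otimes\mathrm{cap})(b')(e) = \frac{b'(e,0,0)-b'(e,1,1)}{u^e(\alpha_u)}.
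\]
So $(\id\otimes\mathrm{cap})(\mathrm{cup}\otimes\id) = \id$.
The other zigzag identity is checked in the same way.
\end{proof}

\subsection{A lower bound for degrees}\label{subsec:bound}
Fix a base point $g\in W$.
For a subexpression $e$ of $\uw$ put $x_i = s_1^{e_1}\cdots s_i^{e_i}$ and $y_i = g^{-1}x_i$.
The $i$-th step has label U if $y_{i-1}s_i>y_{i-1}$ and label D otherwise.
We append $e_i$ to the label.
The steps U0 and D1, which are those with $y_is_i>y_i$, are called \emph{low}; the others are called \emph{high}.
Put
\[
\df(e) = \#\mathrm{U0}-\#\mathrm{D0},\qquad\rho(e) = \prod_{i\text{ low}}x_{i-1}(\alpha_{s_i}).
\]
We write $e<f$ if, at the first index where $e$ and $f$ differ, the step of $e$ is low.
This is a total order.

\begin{lem}\label{lem:divisible}
If $b\in B_\uw$ vanishes at every $f>e$, then $b(e)\in\rho(e)R$.
\end{lem}
\begin{proof}
We use induction on $l$, and write $e = (e',e_l)$.
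The functions $b_0,b_1,\partial b$ vanish at every $f'>e'$.
By \eqref{eq:crit} and induction, their values at $e'$ lie in $\rho(e')R$.
If the last step is high, this is the claim.
If it is low, then $b(e',1-e_l) = 0$, and so $b(e) = \pm x_{l-1}(\alpha_{s_l})(\partial b)(e')$.
\end{proof}

\begin{lem}\label{lem:bound}
Let the group be $\tW$ and let $\uw$ be a nonempty alternating word.
If a nonzero homogeneous element $b\in B_\uw$ is supported over $g\in\tW$, then $\deg b\ge\max(\ell(g),1)$.
\end{lem}
\begin{proof}
Take $g$ as the base point and let $e$ be the largest subexpression with $b(e)\ne0$.
Then $y_0 = g^{-1}$ and $y_l = 1$, so $\#\mathrm{D1}-\#\mathrm{U1} = \ell(g)$.
By Lemma~\ref{lem:divisible},
\[
\deg b\ge2\,\#\text{low}-l = \#\text{low}-\#\text{high} = \ell(g)+\df(e).
\]
An element of $\tW$ has at most one right descent and $\uw$ is alternating.
Hence a step which follows a high step has label U.
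So each step with label D is the first step or follows a low step.
The last step is low since $y_l = 1$.
Therefore
\[
\#\mathrm{D0}+\#\mathrm{D1}\le(\#\mathrm{U0}+\#\mathrm{D1}-1)+\epsilon,
\]
where $\epsilon = 1$ if the first step has label D and $\epsilon = 0$ otherwise.
This gives $\df(e)\ge1-\epsilon\ge0$.
If $g = 1$, then $\epsilon = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
We may assume $S = \{s,t\}$.
Let $w_0$ be the longest element and $J = J_{s,t}$.

\subsubsection*{Existence}
Let $cJ = 0$.
Put $\pi = \zeta_\ux(\mathbf{1}) = (-1)^m\beta_0\beta_{-1}\cdots\beta_{1-m}$ and
\[
\varphi = c\pi P_\uy\Sigma_\ux.
\]
This map is $Q$-linear, has degree zero and preserves components.
Let $b\in B_\ux$.
By Lemma~\ref{lem:pushpull}~(2) and Lemma~\ref{lem:integral}, the function $\Delta_\uv(c\pi\Sigma_\ux b)$ takes values in $R$ for every word $\uv$.
So $\varphi(b)\in B_\uy$ by Lemma~\ref{lem:pushpull}~(1), and $\varphi$ is a morphism.
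Finally $c(\varphi) = \varphi(1_\ux)(\mathbf{1}) = c\pi/\zeta_\ux(\mathbf{1}) = c$.

\subsubsection*{Necessity}
Let $\varphi\in\Hom^0(B_\ux,B_\uy)$ and $c = c(\varphi)$.
Since $\varphi$ preserves components,
\begin{equation}\label{eq:phiP}
\varphi(P_\ux a) = cP_\uy a\qquad(a\in F(W)).
\end{equation}
Put $\lambda_\uv(a) = (\Delta_\uv a)(1)$.
The alternating subwords $\uv$ of $\ux$ are reduced words, one for each element of $W$.
In $\lambda_\uv(a)$, the value of $a$ at the product of $\uv$ has an invertible coefficient, and all other values which occur are at shorter elements.
So these $\lambda_\uv$ form a basis of the dual of $F(W)$.
Let $(a_\uv)$ be the dual basis.
The values of $a_\uv$ are homogeneous of degree $2\ell(\uv)$, where $\ell(\uv)$ is the length of the word.

By Lemma~\ref{lem:pushpull}~(1) we have $P_\ux a_\uv\in B_\ux$.
By \eqref{eq:phiP} and the same lemma, $c\lambda_\uy(a_\uv)\in R$.
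This element has degree $2\ell(\uv)-2m$.
So it is zero for $\uv\ne\ux$, and it is some $\kappa\in\K$ for $\uv = \ux$.
Thus $c\lambda_\uy = \kappa\lambda_\ux$, and therefore
\[
c\Delta_\uy = \kappa\Delta_\ux\quad\text{on }F(W).
\]
Let $u$ be the last letter of $\ux$.
Since $\Delta_s\Delta_\ux = \Delta_\ux\Delta_u = 0$, we get $c\Delta_{(s,\uy)} = c\Delta_{(\uy,u)} = 0$.
The words $(s,\uy)$ and $(\uy,u)$ are the two alternating words of length $m+1$.
By Corollary~\ref{cor:vanish}, $cJ = 0$.

\subsubsection*{Uniqueness}
Assume $c(\varphi) = 0$.
By \eqref{eq:phiP}, $\varphi$ kills the $w_0$-component, which is spanned by $P_\ux\delta_{w_0}$.
Every subexpression of $\ux$ or $\uy$ other than $\mathbf{1}$ has a product in $\tW$ of length less than $m$, and $\tW\to W$ is injective on such elements.
Hence $\varphi$ is also a morphism for the group $\tW$.
By Lemma~\ref{lem:adj} for $\tW$, it corresponds to an element of degree zero of $B_{(\uy,\ux^\rev)}$ supported over $1\in\tW$.
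The word $(\uy,\ux^\rev)$ is alternating, so this element is zero by Lemma~\ref{lem:bound}.
\qed

\section{The categorification theorem}\label{sec:cat}
In this section $(W,S)$ is arbitrary, and we use the notation of \ref{subsec:bound} with base point $1$.
We recall Deodhar's formula \cite[Lemma~2.7]{EW16}:
\begin{equation}\label{eq:deodhar}
\uH_\uw = \sum_ev^{\df(e)}H_{\uw^e}.
\end{equation}

\subsection{Light leaves}
In this subsection we suppose that Assumption~\ref{assump} holds.
Any two reduced words $\uz,\uz'$ for the same element are related by braid moves.
So Theorem~\ref{thm:main} gives a morphism $B_\uz\to B_{\uz'}$ with $1_\uz\mapsto1_{\uz'}$, which we call a \emph{braid morphism}.
We also use the maps
\[
\mathrm{dot}\colon R\to B_u,\quad1\mapsto c_u,\qquad\mathrm{split}\colon B_u\to B_u\otimes B_u,\quad\mathrm{split}(b)(e,e') = b(e+e'\bmod2).
\]
By \eqref{eq:crit} they are well defined.
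They preserve components and have degrees $1$ and $-1$.

For a subexpression $e$ of $\uw$ and a reduced word $\uz$ for $\uw^e$, we define $L_e\in\Hom^{\df(e)}(B_\uz,B_\uw)$ inductively.
For the empty word it is the identity.
Otherwise write $e = (e',e_l)$ and $u = s_l$.
Choose a reduced word $\uz'$ for $x_{l-1}$, ending in $u$ if the last step has label D, and take $L_{e'}$ with source $B_{\uz'}$.
According to the last step, define a reduced word $\uz''$ for $x_l$ and a map $\theta\colon B_{\uz''}\to B_{\uz'}\otimes B_u$ as follows.
\begin{itemize}
\item U1: $\uz'' = (\uz',u)$ and $\theta = \id$.
\item U0: $\uz'' = \uz'$ and $\theta = \id\otimes\mathrm{dot}$.
\item D0: $\uz'' = \uz'$ and $\theta = \id\otimes\mathrm{split}$.
\item D1: $\uz' = (\uz'',u)$ and $\theta = \id\otimes\mathrm{cup}$.
\end{itemize}
Let $L_e$ be a braid morphism $B_\uz\to B_{\uz''}$ followed by $(L_{e'}\otimes\id)\circ\theta$.

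\begin{lem}\label{lem:leaves}
The function $L_e(1_\uz)$ vanishes at every $f>e$, and its value at $e$ is $\pm\rho(e)$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:Lid}
(L_{e'}\otimes\id)(b)(f',f_l) = L_{e'}(b_{f_l})(f').
\end{equation}
Moreover, $B_\uz$ has nonzero components only at elements $\le x_l$.
By induction, a function in the image of $L_e$ can be nonzero at $f$ only if $s_1^{f_1}\cdots s_i^{f_i}\le x_i$ for all $i$.
If $f>e$, this fails at the first index where $e$ and $f$ differ.

The $x_{l-1}$-component of $B_{\uz'}$ involves only the subexpression $\mathbf{1}$.
So \eqref{eq:Lid} gives
\[
L_e(1_\uz)(e) = \theta(1_{\uz''})(\mathbf{1},e_l)\cdot L_{e'}(1_{\uz'})(e').
\]
In the cases U1, U0, D0, D1 the first factor is $1$, $x_{l-1}(\alpha_u)$, $1$, $-x_{l-1}(\alpha_u)$ respectively.
The second claim follows by induction.
\end{proof}

\begin{prop}\label{prop:basis}
The elements $L_e(1)$ with $\uw^e = 1$ form a left $R$-basis of $\Gamma(B_\uw)$.
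\end{prop}
\begin{proof}
They are linearly independent by Lemma~\ref{lem:leaves}, since $\rho(e)$ is not a zero divisor.
Let $b\in\Gamma(B_\uw)$ be nonzero, and let $e$ be the largest subexpression with $b(e)\ne0$.
Then $\uw^e = 1$.
By Lemmas~\ref{lem:divisible} and~\ref{lem:leaves}, we can subtract a multiple of $L_e(1)$ from $b$ to get a function which vanishes at every $f\ge e$.
Repeating this, we arrive at zero.
\end{proof}

\begin{cor}\label{cor:factor}
The module $\Hom^\bullet(B_\uv,B_\uw)$ has a basis indexed by the pairs of subexpressions $e'$ of $\uw$ and $e''$ of $\uv^\rev$ such that $(e',e'')$ has product $1$.
The basis element of $(e',e'')$ has degree $\df(e',e'')$, and it factors through $B_\uz$ for a reduced word $\uz$ for $\uw^{e'}$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:adj} and Proposition~\ref{prop:basis}.
By construction $L_{(e',e'')}$ factors through $L_{e'}\otimes\id_{B_{\uv^\rev}}$.
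So the corresponding map $B_\uv\to B_\uw$ factors through $L_{e'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
By Theorem~\ref{thm:main}, (1) and (2) are equivalent.
By Corollary~\ref{cor:factor} and \eqref{eq:deodhar}, (1) implies (3).

Assume (3).
The subexpression $\mathbf{1}$ of $(\uy,\ux^\rev)$ has product $1$ and $\df(\mathbf{1}) = 0$.
By \eqref{eq:deodhar}, a homogeneous basis of $\Hom^\bullet(B_\ux,B_\uy)$ contains an element $\varphi$ of degree zero.
Theorem~\ref{thm:main} gives $J_{s,t}\varphi = 0$, so $J_{s,t} = 0$.
This proves (1).

Now let $\K$ be a complete noetherian local ring.
The morphism spaces of $\cS$ are finite $\K$-modules, so $\cS$ is a Krull-Schmidt category.
Clearly (5) implies (4).

Assume (4).
The element $\uH_\ux-\uH_\uy$ is a linear combination of elements $\uH_\uv$ with $\ell(\uv)<m$.
Hence $B_\ux\oplus M\simeq B_\uy\oplus M'$, where $M,M'$ have no component at the product of $\ux$.
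This isomorphism and its inverse give morphisms $\varphi\colon B_\ux\to B_\uy$ and $\psi\colon B_\uy\to B_\ux$ with $\tau(\psi)\tau(\varphi) = 1$.
So $c(\varphi) = \tau(\varphi)$ is a unit, and (1) follows from Theorem~\ref{thm:main}.

Finally we assume (1) and prove (5).
Let $\uz$ be a reduced word for $z$.
The $z$-component of $B_\uz$ has rank one.
So in a decomposition of $B_\uz$ into indecomposable objects, exactly one summand $B(\uz)$ has a nonzero $z$-component.
An element of the local ring $\End^0(B(\uz))$ which acts as $1$ on this component is invertible.
Using braid morphisms, we see that $B(\uz)$ depends only on $z$ up to isomorphism.
We denote it by $B(z)$.
The objects $B(z)(k)$ are pairwise non-isomorphic, since $z$ is the largest element at which $B(z)$ has a nonzero component.

Let $M$ be indecomposable.
By Corollary~\ref{cor:factor}, $\id_M$ is a sum of morphisms which factor through objects $B_\uz(k)$ with $\uz$ reduced.
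One of them is invertible, so $M$ is a summand of some $B_\uz(k)$.
Choose $\uz$ as short as possible.
In the basis of $\End^\bullet(B_\uz)$ given by Corollary~\ref{cor:factor}, every element except the one indexed by $(\mathbf{1},\mathbf{1})$ factors through a shorter reduced word, and so is killed by $\tau$.
As $\tau(\id) = 1$, these elements span $\ker\tau$.
If the idempotent defining $M$ were in $\ker\tau$, the same argument would make $M$ a summand for a shorter word.
Hence $M\simeq B(z)(k)$.

Fix one reduced word $\uz$ for each $z\in W$.
The classes $[B_\uz]$ are unitriangular with respect to the classes $[B(z)]$, so they form a basis of $[\cS]$.
Let $\ch\colon[\cS]\to\cH$ be the linear isomorphism with $[B_\uz]\mapsto\uH_\uz$.
Let $\mathbf{k}$ be the residue field of $\K$, viewed as a quotient of $R$.
For any word $\uv$, the graded dimension of $\mathbf{k}\otimes_R\Hom^\bullet(B_\uv,M)$ is a linear function of $[M]$.
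By (3), it equals $\varepsilon(\ch([M])\uH_{\uv^\rev})$ on our basis, hence everywhere.
Taking $M = B_\uw$ and using (3) again, we get
\[
\varepsilon(\ch([B_\uw])\uH_{\uv^\rev}) = \varepsilon(\uH_\uw\uH_{\uv^\rev})\quad\text{for all }\uv.
\]
The form $(h,h')\mapsto\varepsilon(hh')$ is nondegenerate.
So $\ch([B_\uw]) = \uH_\uw$ for every word $\uw$, and $\ch$ is multiplicative.
\qed

\section{Realizations which do not satisfy the assumption}\label{sec:fail}
We keep the setting of \ref{subsec:fails}.
Let $\widetilde{\cS}$ be the category attached to $\tW$ and $V$, and denote its indecomposable objects by $\widetilde{B}(g)(k)$.
Adding up components along $\tW\to W$ gives a monoidal functor $\widetilde{\cS}\to\cS$, which induces $\iota$.

\subsection{Powers of the difference operator}
The integers $k$ such that $\K\beta_{i+k} = \K\beta_i$ for all $i$ form a subgroup of $\Z$.
It is $\Z$ if $\alpha_s,\alpha_t$ are dependent.
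If they are independent, Lemma~\ref{lem:roots}~(1) shows that $k>0$ lies in this subgroup if and only if $[k]_X = [k]_Y = 0$.
The reflection $r_i = g_ig_{i-1}^{-1}$ satisfies $(r_i-1)V = \K\beta_i$, because the coroots are nonzero.
We have $r_{i+1} = tsr_i$, so $r_{i+m} = r_i$ in $W$ and the subgroup contains $m$.
Thus $d$ is well defined, it generates the subgroup, and it divides $m$.

Put $m_0 = m/n$.
Then $m_0 = d$ if $p = 0$, and $m_0/d$ is a power of $p$ otherwise.
Put $\pi_0 = \beta_1\cdots\beta_{m_0}$.
Any product of $m_0$ consecutive $\beta_i$ lies in $\K^\times\pi_0$.
Let $T$ be the shift $(Tf)(i) = f(i+1)$.

\begin{lem}\label{lem:power}
For $k\ge0$ we have $D^{km_0} = \gamma_k\,(T^{-m_0}-T^{m_0})^k$, where $\gamma_k\colon\Z\to\K^\times\pi_0^{-k}$ is a function whose value at $i$ depends only on the parity of $i$.
\end{lem}
\begin{proof}
We first show that $\qb{d}{j}_X = \qb{d}{j}_Y = 0$ for $0<j<d$, as in \cite[Proposition~3.6]{Abe2}.
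By the minimality of $d$, we have $[j]_Z\ne0$ for some color $Z$.
Since $[j]_Z\qb{d}{j}_Z = [d]_Z\qb{d-1}{j-1}_Z = 0$, we get $\qb{d}{j}_Z = 0$.
If $j$ is odd, this applies to both colors.
If $j$ is even, the other color follows from \eqref{eq:color}.

By Proposition~\ref{prop:formula} and $D1 = 0$, we now have
\[
D^d = \gamma\,(T^{-d}-T^d),\qquad\gamma(i) = (\beta_{i-d+1}\cdots\beta_i)^{-1}.
\]
We claim that $\gamma(i+2) = \gamma(i)$.
If $d = 1$, then $s$ and $t$ both negate every root, so $\beta_{i+2} = \beta_i$.
If $d\ge2$, Lemma~\ref{lem:roots} gives $\beta_{j+d} = -[d-1]_j\beta_j$ and $\gamma(i)/\gamma(i+2) = [d-1]_X[d-1]_Y = 1$.
It follows that $D^{jd}$ is $(T^{-d}-T^d)^j$ multiplied by a function which depends only on the parity and takes values in $\K^\times(\beta_1\cdots\beta_d)^{-j}$.
Finally $(T^{-d}-T^d)^{m_0/d} = T^{-m_0}-T^{m_0}$.
\end{proof}

If $n = 1$, Lemma~\ref{lem:power} shows that $D^m$ kills the periodic functions.
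So $J_{s,t} = 0$ by Corollary~\ref{cor:vanish}, and Theorem~\ref{thm:three}~(1) follows from Theorem~\ref{thm:criterion}.

If $n\ge2$, then $T^{2m_0}$ acts on periodic functions with order $n$, which is invertible in $\K$.
So $T^{2m_0}-1$ is not nilpotent there, and
\begin{equation}\label{eq:notnil}
\text{no power of $D$ kills all periodic functions.}
\end{equation}
In particular $J_{s,t}\ne0$.
This proves the first assertion of Theorem~\ref{thm:three}.

Let $\mathcal{P}_k$ be the space of functions $h\colon\Z\to\K$ with $(T-1)^{k+1}h = 0$.
It has dimension $k+1$.

\begin{lem}\label{lem:poly}
Let $h\in\mathcal{P}_k$ and $i_0\in\Z$, and put $f(i) = \pi_0^k\,h(\lfloor(i-i_0)/2m_0\rfloor)$.
Then $P_\uw f^u\in B_\uw$ for every word $\uw$ and $u\in S$, where $P_\uw$ is formed for $\tW$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pushpull}~(1) and \eqref{eq:DeltaD}, it suffices to show that $D^Nf$ takes values in $R$ for all $N$.
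For $N<km_0$, the denominators in Proposition~\ref{prop:formula} are products of at most $km_0$ consecutive $\beta_i$, so they divide $\pi_0^k$.
The function $(T-1)^kh$ is constant.
So by Lemma~\ref{lem:power}, $D^{km_0}f$ takes values in $\K$ and depends only on the parity.
Hence $D^Nf = 0$ for $N>km_0$.
\end{proof}

\subsection{Injectivity}
The elements $\uH_\uw$ with $\uw$ alternating form a basis of $\widetilde{\cH}$, and $\uH_u^2 = (v+v^{-1})\uH_u$.
Let $h\in\widetilde{\cH}$ be nonzero.
Choose a longest word in its expansion, and a letter $u$ with which this word does not begin.
If this word is nonempty, the expansion of $\uH_uh$ has a unique longest word; if it is empty, so does that of $h$.
The same holds on the right.
Concatenating the longest words, with a letter inserted if necessary, we get
\begin{equation}\label{eq:prime}
h\widetilde{\cH}h'\ne0\quad\text{for all nonzero }h,h'\in\widetilde{\cH}.
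\end{equation}

\begin{prop}\label{prop:inj}
If $n\ge2$, then $\cS$ has infinitely many indecomposable objects up to shift, and $\iota$ is injective.
\end{prop}
\begin{proof}
Suppose that there are only finitely many.
Then there is a product of roots $\omega$ such that $\omega$ times the projection to the $g$-component preserves $M$, for every indecomposable $M$ and every $g\in W$.
The same is then true for every $B_\uw$.
Applying this to $1_\uw$ gives $\omega P_\uw\delta_g\in B_\uw$.
By Lemma~\ref{lem:pushpull}~(1), $\omega(\Delta_\uw\delta_g)(1)\in R$.
This element has degree $\deg\omega-2\ell(\uw)$, so it vanishes for all long words $\uw$ and all $g$.
Thus $\Delta_\uw = 0$ on $F(W)$ for all long words, which contradicts \eqref{eq:DeltaD} and \eqref{eq:notnil}.

Suppose that $\ker\iota\ne0$.
Then $\ker\iota$ contains an element with a unique longest word $\uv$.
Every sufficiently long alternating word $\uw$ contains $\uv$ as a sequence of consecutive letters.
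So a nonzero multiple of $[B_\uw]$ is a combination of classes of shorter words.
Hence all $[B_\uw]$ lie in the $\mathbb{Q}(v)$-span of finitely many of them.
By the Krull-Schmidt property, only finitely many indecomposable objects occur up to shift, which we have just excluded.
\end{proof}

\subsection{The case $n\ge3$}
\begin{lem}\label{lem:nonew}
Assume $n\ge3$.
For alternating words $\uv,\uw$ and $k\le0$, the space $\Hom^k(B_\uv,B_\uw)$ is the same for $W$ and for $\tW$.
\end{lem}
\begin{proof}
The kernel of $\tW\to W$ is $N = \{g_{2mj}\mid j\in\Z\}$.
By Lemma~\ref{lem:adj}, the two spaces consist of the elements of degree $k$ of $B_\uw\otimes B_{\uv^\rev}$ supported over $N$ and over $1\in\tW$ respectively.
Theorem~\ref{thm:criterion} for $\tW$ gives $B_u\otimes B_u\simeq B_u(1)\oplus B_u(-1)$.
So in $\widetilde{\cS}$ the object $B_\uw\otimes B_{\uv^\rev}$ is isomorphic to $B_\uz$ or to $B_\uz(1)\oplus B_\uz(-1)$, for an alternating word $\uz$.
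It therefore suffices to prove that a homogeneous element $b\in B_\uz$, supported over $N$ but not over $1$, has degree at least $2$.

Let $g = g_{2mj_0}$ be a longest element at which $b$ has a nonzero component, and put $r = 2|j_0|\ge2$.
We claim that the restriction of functions in $\mathcal{P}_r$ to the $r+1$ points $nj$ with $|j|\le|j_0|$ is bijective.
Indeed, if $h\in\mathcal{P}_r$ is nonzero, then $(T-1)^ih$ is a nonzero constant for some $i\le r$.
So $(T^n-1)^ih = n^i(T-1)^ih$ is a nonzero constant, and $h$ cannot vanish at $i+1$ consecutive multiples of $n$.
The claim follows by comparing dimensions.

Choose $h\in\mathcal{P}_r$ which is $1$ at $nj_0$ and $0$ at the other $r$ points.
Put $f(i) = \pi_0^rh(\lfloor i/2m_0\rfloor)$, so that $f^s(g_{2mj}) = \pi_0^rh(nj)$.
By Lemma~\ref{lem:poly}, the pointwise product $(P_\uz f^s)\,b$ lies in $B_\uz$.
It is nonzero, it is supported over $g$, and its degree is $\deg b+2rm_0$.
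Since $\ell(g) = rm$, Lemma~\ref{lem:bound} gives
\[
\deg b\ge rm-2rm_0 = rm_0(n-2)\ge2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}~(3)]
Each $\widetilde{B}(g)$ is a summand of $B_\uw$ for an alternating word $\uw$.
By Lemma~\ref{lem:nonew}, its ring of endomorphisms of degree zero is the same in $\cS$, so it remains indecomposable.
Suppose $\widetilde{B}(g)\simeq\widetilde{B}(g')(k)$ in $\cS$.
Exchanging $g$ and $g'$ if necessary, we may assume $k\le0$.
Then the isomorphism preserves the components for $\tW$, so $g = g'$ and $k = 0$.
Every $B_\uw$ is a direct sum of objects $\widetilde{B}(g)(k)$.
Hence these are exactly the indecomposable objects of $\cS$, and $\iota$ is an isomorphism.
\end{proof}

\subsection{The case $n = 2$}
Now $p\ne2$ and $m = 2m_0$.
The element $\sigma = (ts)^{m_0}\in W$ is central of order two.
The element $(ts)^d = r_{d+1}r_1$ is a product of two reflections with the same root line, so it is unipotent on $V$.
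Hence $\sigma$ is unipotent and of order two, and so it acts trivially on $V$.

For an object $M$, let $M^\sigma$ be the same bimodule with its $g$-component relabeled as the $\sigma g$-component.
Then $M^\sigma\otimes M' = M\otimes(M')^\sigma = (M\otimes M')^\sigma$.

\begin{lem}\label{lem:twist}
Let $M = \widetilde{B}(g_{m_0})$, regarded as an object of $\cS$.
Then $M^\sigma$ belongs to $\cS$ and is not isomorphic to $M$.
\end{lem}
\begin{proof}
Put $\uv = (u_1,\dots,u_{m_0})$, $\uw = (u_1,\dots,u_{3m_0})$ and $u = u_{m_0} = u_{3m_0}$.
For $r\in\Z$ put
\[
I_r = \{j\in\Z\mid(2r-1)m_0<j\le(2r+1)m_0\}.
\]
The products in $\tW$ of the subexpressions of $\uv$ are the $g_j$ with $j\in I_0$.
For $\uw$ they are the $g_j$ with $j\in I_{-1}\cup I_0\cup I_1$.
The $g_j$ with $j\in I_0$ represent the elements of $W_0 = W/\langle\sigma\rangle$ once each.
So $M$ has the same endomorphisms in $\cS$ as in $\widetilde{\cS}$, and it is indecomposable.
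Moreover $M$ and $M^\sigma$ have no nonzero component in common, so they are not isomorphic.

Define $\eta\in F(\tW)$ by $\eta(g_j) = r\pi_0$ for $j\in I_r$.
Then $\eta = f^u$ with $f(i) = \pi_0\lfloor(i+m_0-1)/2m_0\rfloor$.
By Lemma~\ref{lem:poly}, multiplication by $P_\uw\eta$ preserves $B_\uw$.
We denote this operator by $\eta$ as well.

Let $P^0,\Sigma^0$ be the maps $P,\Sigma$ formed for the group $W_0$.
By Lemma~\ref{lem:power}, $D^{m_0}$ kills the functions of period $2m_0$, and all products of $m_0$ consecutive $\beta_i$ lie in $\K^\times\pi_0$.
So the proofs of Lemmas~\ref{lem:integral} and~\ref{lem:pushpull} apply to $W_0$, with $c = 1$ and $\pi = \pi_0$, even if $m_0 = 1$.
They show that the maps
\[
\varphi = \eta\circ\pi_0P^0_\uw\Sigma^0_\uv\colon B_\uv\to B_\uw,\qquad\psi = \pi_0P^0_\uv\Sigma^0_\uw\circ\eta\colon B_\uw\to B_\uv
\]
are well defined.
Both have degree zero.
The function $\eta$ vanishes at $g_j$ for $j\in I_0$, and $g_{j\pm2m_0} = \sigma g_j$ in $W$.
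Hence $\varphi$ and $\psi$ are morphisms $B_\uv^\sigma\to B_\uw$ and $B_\uw\to B_\uv^\sigma$.

We compute $\tau(\psi\varphi)$.
By degree, $\pi_0P^0_\uw\Sigma^0_\uv1_\uv$ is a constant function.
Its value over $g_{m_0}$ is $\pi_0/\zeta_\uv(\mathbf{1}) = 1$.
So $\varphi(1_\uv) = P_\uw\eta$.
Let $A_0 = \Sigma_\uv1_\uv$ and $A = \Sigma_\uw1_\uw$, both formed for $\tW$.
Then
\[
\tau(\psi\varphi) = \pi_0^3\bigl(A(g_{-m_0})+A(g_{3m_0})\bigr).
\]
By Lemma~\ref{lem:pushpull}~(2) and \eqref{eq:DeltaD}, we have $A_0 = f_0^u$ and $A = (D^{2m_0}f_0)^u$, where $f_0$ is supported on $I_0$ and $f_0(m_0) = 1/\pi_0$.
Lemma~\ref{lem:power} gives $A(g_{-m_0}) = A(g_{3m_0}) = \gamma_2(m_0)/\pi_0$.
Thus $\tau(\psi\varphi) = 2\pi_0^2\gamma_2(m_0)\in\K^\times$.
It follows that $\psi\varphi$ induces an automorphism of the summand $M^\sigma$ of $B_\uv^\sigma$.
So $M^\sigma$ is a summand of $B_\uw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}~(2)]
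The map $\iota$ is injective by Proposition~\ref{prop:inj}.
Put $a = [M]$ and $a' = [M^\sigma]$ as in Lemma~\ref{lem:twist}.
Then $a'\pm a\ne0$.
For every $y\in[\cS]$ we have $a'ya' = aya$ and $a'ya = aya'$, hence $(a'-a)y(a'+a) = 0$.
By \eqref{eq:prime}, the ring $[\cS]$ is not isomorphic to $\widetilde{\cH}$.
So $\iota$ is not surjective.
\end{proof}

\end{document}
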